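\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\renewcommand{\hom}{\operatorname{hom}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{An elementary proof that Ringel and Koszul dualities commute
for a balanced quasi-hereditary algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mazorchuk and Ovsienko proved that Ringel and Koszul dualities commute
for a class of graded quasi-hereditary algebras whose standard and
costandard modules have linear tilting (co)resolutions. We give a short
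proof of this theorem, in the stronger form due to Mazorchuk, using only
classical tilting theory. We regard the simple modules of the Ringel dual
as complexes over the original algebra, and show that the functor
$\Ext^*(L,{}_-)$ turns them into the indecomposable tilting modules of
the Koszul dual. Neither the Koszul equivalence of derived categories nor
the category of linear complexes is needed. We also give a brief
construction of the Mazorchuk--Ovsienko pairing between homomorphisms of
standard modules and extensions of costandard modules.
\end{abstract}

\section{Introduction and summary of the results}\label{s1}

We work over an algebraically closed field $\Bbbk$. All algebras are basic
and finite-dimensional, and all modules are finite-dimensional left
modules. Every algebra comes with a complete set $e_1,\dots,e_n$ of
primitive orthogonal idempotents, which have degree $0$ if the algebra is
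graded. A $\Z$-graded algebra is {\em positively graded} if it has no
components of negative degree and its radical is the sum of the components
of positive degree.

Let $A$ be quasi-hereditary for the natural order on $\{1,\dots,n\}$.
We write $L(i)$, $P(i)$, $I(i)$, $\Delta(i)$, $\nabla(i)$ and $T(i)$ for
the simple, projective, injective, standard, costandard and tilting modules
with index $i$. The same letter without an index stands for the direct sum
over all $i$, and a superscript, when needed, indicates the algebra.
The {\em Ringel dual} and the {\em Koszul dual} of $A$ are
\[
R(A)=\End_A(T)^{opp},\qquad E(A)=\Ext_A^*(L,L)^{opp}.
\]

If $A$ is positively graded, all these modules are gradable, see
\cite{Zh}. We put $L$ in degree $0$ and require the canonical maps
$P\to\Delta\to L\to\nabla\to I$ and $\Delta\to T\to\nabla$ to have degree
$0$. This gives a grading on $R(A)$, while $E(A)$ is graded by the
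cohomological degree. Set $(M\langle k\rangle)_j=M_{j+k}$. A complex of
projective, injective or tilting modules is {\em linear} if its term in
position $k$ lies in the additive closure of $P\langle k\rangle$,
$I\langle k\rangle$ or $T\langle k\rangle$, respectively. A positively
graded $A$ is {\em Koszul} if $L$ has a linear projective resolution. It is
{\em standard Koszul} if $\Delta$ has a linear projective resolution and
$\nabla$ has a linear injective coresolution.

The paper \cite{MO} of Mazorchuk and Ovsienko has two main results.
The first one involves no grading.

\begin{theorem}\label{t1}
For $j<i$ there is a natural bilinear pairing
\[
\Hom_A(\Delta(j),\Delta(i))\times\Ext_A^1(\nabla(i),\nabla(j))\to\Bbbk,
\]
and it is non-degenerate when $j=i-1$.
\end{theorem}

The second and deeper one is our principal subject.

\begin{theorem}\label{t2}
Let $A$ be a positively graded quasi-hereditary algebra for which
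\begin{enumerate}[(i)]
\item every $\Delta(i)$ has a linear tilting coresolution;
\item every $\nabla(i)$ has a linear tilting resolution.
\end{enumerate}
Then each of $A$, $R(A)$, $E(A)$, $R(E(A))$ and $E(R(A))$ is positively
graded, quasi-hereditary, Koszul and standard Koszul. Moreover,
\[
E(R(A))\cong R(E(A))
\]
as graded quasi-hereditary algebras, both taken with the natural order.
\end{theorem}

Following \cite{Ma}, we call an algebra satisfying these hypotheses
{\em balanced}. Since $R(A)$ is Koszul, its quadratic dual $R(A)^!$ is
$E(R(A))$, see \cite[Theorem~2.10.1]{BGS}. Thus Theorem~\ref{t2} includes
the assertion of \cite{MO} that $R(A)^!$ is quasi-hereditary. In \cite{MO}
it is assumed in addition that $R(R(A)^!)$ is positively graded, and the
proof relies on the theory of standard Koszul algebras from \cite{ADL}.

Mazorchuk \cite{Ma} removed the additional assumption and the dependence on
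\cite{ADL}. His proof is the simplest earlier one known to us. It
represents the simple $A$-modules by linear complexes of tilting modules,
and shows that these are the tilting objects in the abelian category of all
such complexes. For this it uses three substantial results: the
identification of that category with a module category \cite{MS,MO}, the
Koszul equivalence of derived categories together with its compatibility
with this identification \cite{BGS,MOS}, and the $\Ext^2$-criterion for
quasi-heredity \cite{DR}.

Our proof uses none of these three results, and does not need tilting
complexes for the simple $A$-modules. The idea is as follows. Let $S$ be
the complex of $A$-modules which corresponds to the sum of the simple
$R(A)$-modules. In the derived category of $A$ consider the class
$\cF(\nabla)$ of iterated extensions of the objects
$\nabla(i)\langle -k\rangle[k]$. It contains both $L$ and $S$, and both
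$\Ext^*(L,{}_-)$ and $\Ext^*({}_-,S)$ are exact on it. So $L$ and $S$ behave
in $\cF(\nabla)$ as the projective and the tilting modules do among modules
with a standard filtration. This is why $E(A)$ and $E(R(A))$ are Ringel
dual to each other.

The theorems themselves are not new, and several ideas are borrowed.
Lemma~\ref{l1} is a form of the decomposition along an exceptional
collection \cite{Bo} and of the recognition theorem of \cite{CPS2}.
Proposition~\ref{p1} is due to \'Agoston, Dlab and Luk\'acs \cite{ADL};
we prove it in the spirit of the parity arguments of \cite{CPS2,CPS3}.
Proving Koszul properties by two opposite estimates, as in
Proposition~\ref{p2}, is taken from \cite[Section~3]{Ma}.
Theorem~\ref{t3} is a mirror image of the description of tilting objects in
\cite{MO,Ma}, and its proof is modelled on the standardization of Dlab and
Ringel \cite{DR}.

Theorem~\ref{t1} is proved in Section~\ref{s2}. The proof of
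Theorem~\ref{t2} is independent of it and occupies
Sections~\ref{s3}--\ref{s5}. We use the following classical facts, see
\cite{CPS1,DR,Ri} and \cite[Chapter~III]{Ha}.

\begin{enumerate}[(Q1)]
\item Quasi-heredity means that each $P(i)$ has a quotient $\Delta(i)$ such
that the kernel is filtered by modules $\Delta(j)$, $j>i$, and
$\Rad\Delta(i)$ is filtered by modules $L(j)$, $j<i$. It implies that the
global dimension is finite and that $\End_A(\nabla(j))=\Bbbk$. If $J$ is
injective and $J_j$ is its largest submodule with composition factors
among $L(1),\dots,L(j)$, then $J_j/J_{j-1}$ is a direct sum of copies of
$\nabla(j)$.
\item The spaces $\Ext_A^*(\Delta(i),\nabla(j))$, for all $i,j$, and the
spaces $\Ext_A^*(\Delta(i),L(j))$ and $\Ext_A^*(L(j),\nabla(i))$, for
$j\leq i$, vanish if $i\neq j$. If $i=j$, each is spanned by the canonical
homomorphism.
\item A module $M$ with a standard filtration and $\Ext_A^1(\Delta,M)=0$ is
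a direct sum of modules $T(i)$. The factor $L(i)$ occurs once in $T(i)$,
and all other composition factors have smaller indices. We have
$\Ext_A^{>0}(T,T)=0$. The minimal tilting coresolution of $\Delta$ and
the minimal tilting resolution of $\nabla$ are finite.
\item $R(A)$ is quasi-hereditary for the opposite order. The functor
$G=\mathrm{RHom}_A(T,{}_-)$ is an equivalence of bounded derived
categories. It sends $T(i)$, $\nabla(i)$ and $I(i)$ to the projective,
standard and tilting $R(A)$-modules with index $i$.
\end{enumerate}
For a positively graded $A$ these facts hold for graded modules, with
shifts allowed in filtrations and direct sums, and $G$ commutes with
$\langle 1\rangle$. A linear complex is minimal, so the (co)resolutions in
(i) and (ii) are finite.

Finally, $A^{opp}$ is quasi-hereditary for the same order as $A$. The
$\Bbbk$-duality exchanges standard with costandard and projective with
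injective modules, and preserves simple modules, tilting modules and
linearity. Hence passing to the opposite algebra preserves all properties
defined above and commutes with $R$ and $E$. In particular, it is immaterial
that \cite{MO} uses the opposite of our $E(A)$. We also see that $A$ is
standard Koszul exactly when the standard modules over both $A$ and
$A^{opp}$ have linear projective resolutions.

\section{The pairing of homomorphisms with first extensions}\label{s2}

\begin{proof}[Proof of Theorem~\ref{t1}]
Put $M=\Rad\Delta(i)$. As $j<i$, every map $f:\Delta(j)\to\Delta(i)$ has
its image in $M$. By (Q2), the connecting map
$\Hom_A(M,\nabla(j))\to\Ext^1_A(L(i),\nabla(j))$ is bijective. So
restriction along $L(i)\hookrightarrow\nabla(i)$ gives a linear map
\[
\rho:\Ext_A^1(\nabla(i),\nabla(j))\to\Ext_A^1(L(i),\nabla(j))
\cong\Hom_A(M,\nabla(j)).
\]
We set $\langle f,\xi\rangle=\rho(\xi)\circ f\in
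\Hom_A(\Delta(j),\nabla(j))\cong\Bbbk$. Up to normalization, this is the
pairing of \cite{MO}.

Let $j=i-1$. Then $M$ and $\nabla(i)/L(i)$ have only composition factors
of index at most $j$. By (Q2) we have
$\Ext_A^{>0}(\nabla(i)/L(i),\nabla(j))=0$, so $\rho$ is bijective. Further,
$\Hom_A(\Delta(j),M)=\Hom_A(P(j),M)=e_jM$ and
$\Hom_A(M,\nabla(j))=\Hom_A(M,I(j))=(e_jM)^*$. Composition becomes the
evaluation $e_jM\times(e_jM)^*\to\Bbbk$, which is non-degenerate.
\end{proof}

\section{Weights and costandard filtrations of complexes}\label{s3}

From now on algebras and modules are graded. Let $\cD(B)$ be the bounded
derived category of graded $B$-modules, and let $\hom$ denote morphisms in
it. For $X,Y\in\cD(B)$ put
\[
\HH(X,Y)=\bigoplus_{a,b\in\Z}\hom(X,Y\langle a\rangle[b]).
\]
For modules this is $\Ext_B^*(X,Y)$, and composition is the Yoneda product.
We give the summand with index $(a,b)$ the {\em weight} $a+b$, and denote
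by $w(X,Y)$ the set of weights of the non-zero summands. An inequality such
as $w(X,Y)\geq 0$ refers to all elements of this set. The pair $(X,Y)$ is
called {\em pure} if $w(X,Y)\subset\{0\}$. We need three rules.

\begin{enumerate}[(W1)]
\item $w(X,Y\langle a\rangle[b])=w(X,Y)-a-b$. The shift
$\{k\}=\langle -k\rangle[k]$, applied to either argument, does not change
$w$.
\item For a distinguished triangle $Y'\to Y\to Y''\to Y'[1]$ we have
$w(X,Y)\subset w(X,Y')\cup w(X,Y'')$. If $(X,Y')$ and $(X,Y'')$ are pure,
then
\[
0\to\HH(X,Y')\to\HH(X,Y)\to\HH(X,Y'')\to 0
\]
is exact, because the connecting map raises the weight by one. The same
holds for the first argument.
\item If $B$ is positively graded, $M$ is a module in degrees $\geq 0$ and
$N$ is a module in degrees $\leq 0$, then $w(M,N)\leq 0$. Indeed, the
$b$-th term of the minimal projective resolution of $M$ lies in degrees
$\geq b$, while $N\langle a\rangle$ lies in degrees $\leq -a$.
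\end{enumerate}

Let $B$ be positively graded and quasi-hereditary. The terms of minimal
(co)resolutions are computed by extensions with $L$. Hence $B$ is Koszul if
and only if $(L,L)$ is pure, and $B$ is standard Koszul if and only if
$(\Delta,L)$ and $(L,\nabla)$ are pure.

Let $\cF(\nabla)$ be the smallest class of objects of $\cD(B)$ which
contains $0$ and all $\nabla(j)\{k\}$ and is closed under extensions (that
is, contains $Y$ whenever it contains $Y'$ and $Y''$ in a triangle as in
(W2)). Define $\cF(\nabla_{<i})$ in the same way from the $\nabla(j)\{k\}$
with $j<i$, and $\cF(T)$ from the $T(j)\{k\}$. By (W1) and (W2), a bound on
weights passes from the generators of such a class to all its objects, in
either argument.

\begin{lemma}\label{l1}
If $(\Delta,X)$ is pure, then $X\in\cF(\nabla)$. If also
$\HH(\Delta(j),X)=0$ for all $j\geq i$, then $X\in\cF(\nabla_{<i})$.
\end{lemma}

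\begin{proof}
Represent $X$ by a bounded complex $J$ of injective modules. The submodules
from (Q1) form subcomplexes $0=J_0\subset\dots\subset J_n=J$. Since
$\End_B(\nabla(j))=\Bbbk$, the complex $J_j/J_{j-1}$ is the tensor product
of $\nabla(j)$ with a complex of graded vector spaces. So in $\cD(B)$ it is
a direct sum of objects $\nabla(j)\langle a\rangle[b]$. By (Q2) we have
$\HH(\Delta(j),X)\cong\HH(\Delta(j),J_j/J_{j-1})$, and each summand
$\nabla(j)\langle a\rangle[b]$ contributes to this space a line of weight
$-a-b$. Both claims follow.
\end{proof}

\section{The Koszul dual of a standard Koszul algebra}\label{s4}

In this section $B$ is standard Koszul and $E=E(B)$. The algebra $E$ is
finite-dimensional by (Q1), and hence positively graded. For $X\in\cD(B)$
let $FX=\HH(L,X)$. This is an $E$-module, graded by the index $b$, and
\[
FL(i)=P^E(i),\qquad e_jFX=\HH(L(j),X),\qquad
F(X\{k\})=(FX)\langle k\rangle.
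\]
Since $(L,\nabla)$ is pure, so is $(L,X)$ for every $X\in\cF(\nabla)$. By
(W2), $F$ takes triangles with vertices in $\cF(\nabla)$ to short exact
sequences. Put $N(i)=(\nabla(i)/L(i))[-1]$, so that there is a triangle
\begin{equation}\label{e1}
N(i)\to L(i)\to\nabla(i)\to N(i)[1].
\end{equation}

\begin{proposition}\label{p1}
\begin{enumerate}[(1)]
\item $N(i)\in\cF(\nabla_{<i})$ and $L(i)\in\cF(\nabla)$. The algebra $B$
is Koszul.
\item $E$ is quasi-hereditary for the opposite order, with
$\Delta^E(i)=F\nabla(i)$.
\item $E$ is standard Koszul.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (Q2), the space $\HH(\Delta(j),N(i))$ vanishes for $j\geq i$. For
$j<i$ it equals $\HH(\Delta(j),L(i))$, by (Q2) and \eqref{e1}, and so has
weight $0$. Lemma~\ref{l1} gives $N(i)\in\cF(\nabla_{<i})$. Then
$L(i)\in\cF(\nabla)$ by \eqref{e1}, and therefore $(L,L)$ is pure.

(2) Applying $F$ to \eqref{e1}, we get an exact sequence
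\[
0\to FN(i)\to P^E(i)\to F\nabla(i)\to 0.
\]
By (1), $FN(i)$ is filtered by shifts of the $F\nabla(j)$ with $j<i$. By
(Q2), the space $e_jF\nabla(i)=\HH(L(j),\nabla(i))$ is zero for $j<i$ and
one-dimensional for $j=i$. This is the definition (Q1) for the opposite
order.

(3) Let $M$ be a $B$-module in degrees $\leq 0$ such that $(L,M)$ is pure.
Its component $M_0$ is a semisimple submodule, and
$M'=(M/M_0)\langle -1\rangle$ again lies in degrees $\leq 0$. We have a
sequence of maps
\[
M[-1]\to M'\{-1\}\to M_0\to M
\]
in which any three consecutive terms form a triangle. The first triangle
gives $w(L,M')\subset\{0,1\}$, and (W3) gives $w(L,M')\leq 0$. So $(L,M')$
is pure, and the second triangle gives an exact sequence
\[
0\to (FM')\langle -1\rangle\to FM_0\to FM\to 0.
\]
Here $FM_0$ is projective and generated in degree $0$. Repeating this with
$M'$, we obtain a linear projective resolution of $FM$. In particular,
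$F\nabla(i)$ has one. The same argument for $B^{opp}$ treats the standard
modules over $E^{opp}$.
\end{proof}

\section{Simple modules of the Ringel dual as tilting modules}\label{s5}

Let $A$ be balanced and $R=R(A)$. Using the equivalence
$G:\cD(A)\to\cD(R)$ from (Q4), put
\[
S(i)=G^{-1}L^R(i),\qquad S=S(1)\oplus\dots\oplus S(n),
\]
where $L^R(i)$ is placed in degree $0$. Then $\HH(S,S)=E(R)^{opp}$.

\begin{proposition}\label{p2}
\begin{enumerate}[(1)]
\item $S\in\cF(\nabla)$, and $(X,S)$ is pure for every $X\in\cF(\nabla)$.
\item $R$ is positively graded and standard Koszul.
\item $A$ is standard Koszul.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The pair $(T,S)$ is pure, because $\HH(T,S)=\HH(R,L^R)$. Conditions (i)
and (ii) imply that $\Delta,\nabla\in\cF(T)$. So $(\Delta,S)$ and
$(\nabla,S)$ are pure. The first of these facts gives $S\in\cF(\nabla)$ by
Lemma~\ref{l1}, and the second gives the remaining claim.

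(2) By (1), the pair $(S,S)$ is pure, and hence so is $(L^R,L^R)$. The
radical of $R$ is a graded ideal, and
\[
\hom(\Rad R/\Rad^2R,\,L^R\langle a\rangle)\cong
\hom(L^R,L^R\langle a\rangle[1])=0\quad\text{for }a\neq -1.
\]
Thus $\Rad R/\Rad^2R$ lies in degree $1$. It follows that
$\Rad^kR/\Rad^{k+1}R$ lies in degree $k$ for all $k\geq 0$, so $R$ is
positively graded. As $(\nabla,S)$ is pure and $G\nabla=\Delta^R$, the
standard $R$-modules have linear projective resolutions. The same argument
for $A^{opp}$ treats the standard $R^{opp}$-modules.

(3) By (2) and (Q3) we have $w(T,T)\geq 0$. Since $\Delta\in\cF(T)$, this
gives $w(\Delta,\Delta)\geq 0$. We show by induction on $i$ that
$w(\Delta,L(i))\geq 0$. The composition factors of $\Rad\Delta(i)$ have the
form $L(j)\langle -m\rangle$ with $j<i$ and $m\geq 1$. By the inductive
assumption and (W1),
\[
w(\Delta,L(j)\langle -m\rangle[1])\geq m-1\geq 0.
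\]
Now (W2) and the triangle $\Delta(i)\to L(i)\to(\Rad\Delta(i))[1]$ complete
the induction. On the other hand, $w(\Delta,L)\leq 0$ by (W3). So
$(\Delta,L)$ is pure, and the same holds for $A^{opp}$.
\end{proof}

We may now apply Section~\ref{s4} to $B=A$, with $E=E(A)$ and
$F=\HH(L,{}_-)$.

\begin{theorem}\label{t3}
We have $FS(i)\cong T^E(i)$ as graded modules, and $F$ induces an
isomorphism of graded algebras $\HH(S,S)\cong\End_E(FS)$.
\end{theorem}

\begin{proof}
Call an object $X\in\cF(\nabla)$ {\em good} if
\[
F:\HH(X,S)\to\Hom_E(FX,FS)\ \text{ is bijective}\qquad\text{and}\qquad
\Ext_E^1(FX,FS)=0.
\]
This property is preserved by the shifts $\{k\}$. Each $L(i)$ is good,
since $FL(i)=P^E(i)$ and $e_iFS=\HH(L(i),S)$.

Consider a triangle $X'\to X\to X''\to X'[1]$ with vertices in
$\cF(\nabla)$. By Proposition~\ref{p2}(1) and (W2), the sequence
\[
0\to\HH(X'',S)\to\HH(X,S)\to\HH(X',S)\to 0
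\]
is exact. The functor $F$ maps it to the beginning of the long exact
sequence obtained by applying $\Hom_E({}_-,FS)$ to
$0\to FX'\to FX\to FX''\to 0$. Assume that $X'$ is good. Then
$\Hom_E(FX,FS)\to\Hom_E(FX',FS)$ is surjective and $\Ext_E^1(FX',FS)=0$, so
that
\[
\Ext_E^1(FX'',FS)\cong\Ext_E^1(FX,FS).
\]
Together with the five lemma, this shows that $X$ is good if and only if
$X''$ is good.

In particular, good objects are closed under extensions. If $\nabla(j)$ is
good for all $j<i$, then $N(i)$ is good by Proposition~\ref{p1}(1), and so
$\nabla(i)$ is good by \eqref{e1}. By induction, all objects of
$\cF(\nabla)$ are good.

Taking $X=S$, we obtain $\HH(S,S)\cong\End_E(FS)$. Taking $X=\nabla$, we
obtain $\Ext_E^1(\Delta^E,FS)=0$. Moreover, $FS$ has a standard filtration
because $S\in\cF(\nabla)$. So $FS$ is a tilting module by (Q3).

It remains to match indices and gradings. The algebra
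$\End_E(FS)\cong E(R)^{opp}$ is basic, and the projections onto the $FS(i)$
are primitive idempotents in it. Hence
$FS(i)\cong T^E(\pi(i))\langle k_i\rangle$ for a permutation $\pi$ and some
integers $k_i$. Since $\nabla(i)$ is good, we have
\[
\hom(\Delta^E(i),FS(i))\cong\hom(\nabla(i),S(i))\cong
\hom(\Delta^R(i),L^R(i))\neq 0.
\]
So $L^E(i)$ occurs in $FS(i)$ in degree $0$. As $E$ carries the opposite
order, (Q3) gives $\pi(i)\leq i$ for all $i$, and $\pi$ is the identity.
Finally, $L^E(i)$ occurs in $T^E(i)$ only in degree $0$, which forces
$k_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The algebras $A$ and $R(A)$ are standard Koszul by Proposition~\ref{p2}.
By Proposition~\ref{p1}, $E(A)$ and $E(R(A))$ are quasi-hereditary and
standard Koszul, and all four algebras are Koszul. Theorem~\ref{t3} gives
an isomorphism of graded algebras
\[
E(R(A))=\HH(S,S)^{opp}\cong\End_E(T^E)^{opp}=R(E(A)),
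\]
which preserves every $e_i$. Each of $R$ and $E$ reverses the order, so
both sides are quasi-hereditary for the natural order, and the isomorphism
respects this structure. In particular, $R(E(A))$ has the stated properties
as well.
\end{proof}

We finish by recovering the remaining assertions of \cite[Theorem~1]{Ma}.

\begin{corollary}\label{c1}
If $A$ is balanced, then so are $R(A)$ and $E(A)$, and every $L(i)$ is
isomorphic in $\cD(A)$ to a linear complex of tilting modules. In
particular, the additional assumption made in \cite{MO} always holds.
\end{corollary}

\begin{proof}
Let $B$ be a positively graded quasi-hereditary algebra such that $R(B)$ is
standard Koszul. Then $G^{-1}$ turns the linear projective resolution of
$G\nabla(i)$ into a linear tilting resolution of $\nabla(i)$. The same
holds for $B^{opp}$, so $B$ is balanced. This applies to $B=E(A)$ by
Theorem~\ref{t2}. It also applies to $B=R(A)$, because (Q4) gives
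$R(R(A))\cong\End_A(I)^{opp}\cong A$ as graded algebras. Consequently
$R(A)^!=E(R(A))$ is balanced, and its Ringel dual is positively graded.

Finally, $(L(i),S)$ is pure since $L(i)\in\cF(\nabla)$. So the minimal
complex of projective $R(A)$-modules representing $GL(i)$ is linear, and it
remains to apply $G^{-1}$.
\end{proof}

\end{document}
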